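\documentclass[reprint,amsmath,amssymb,prl]{revtex4-1}
\usepackage{bm}
\setcitestyle{super}
\newcommand{\sid}{\sigma_{\mathrm{id}}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact high-field conductivity of interacting electrolytes from static force fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductivity of a strongly driven electrolyte can be written in terms of current and frenesy fluctuations, but beyond weak coupling these have had to be simulated. We evaluate this relation exactly at high field, for binary electrolytes in a finite periodic cell at any concentration and coupling. The results cover Brownian ions with singular cores, including Lennard-Jones plus Coulomb forces, and inertial ions with smooth forces. We prove that the relation converges at a rate independent of the field. The differential conductivity tends to the Nernst-Einstein value from above, as $E^{-2}$ without inertia and $E^{-4}$ with it, and the amplitude is a static variance in an explicit Gibbs ensemble. An equal-area rule follows, and a conductivity maximum is unavoidable. For ions in a one-dimensional channel, below an explicit inertia threshold, we prove the area rule with an error bound that survives the thermodynamic limit.
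\end{abstract}

\maketitle

Ions in nanometer-scale pores routinely meet fields at which Ohm's law fails.\cite{kamenev,kavokine} Two kinds of theory address this regime. The first, which runs from Onsager's work on the Wien effect to stochastic density functional theory, gives explicit conductivities but linearizes the ionic correlations.\cite{onsager,demery,avni,berthoumieux} The second is exact. Using nonequilibrium response theory,\cite{baiesi} Lesnicki, Gao, Rotenberg and Limmer expressed the differential conductivity through fluctuations of the current and the frenesy.\cite{les20} Their relation has since been extended to explicit solvents\cite{les21} and joined by general fluctuation-response identities.\cite{chun,vu} Such identities leave the correlation functions to be measured. Simulations show a weak electrolyte reaching the Nernst-Einstein value through a shallow maximum, a molten salt leveling off far below that value,\cite{les20,les21} and large departures from Onsager's theory in concentrated solutions.\cite{moon} To our knowledge, exact large-force expansions have been limited to one particle in a tilted one-dimensional potential,\cite{risken,sasaki} with formal extensions to smooth potentials in higher dimensions.\cite{gleeson} Here we determine the high-field conductivity of interacting ions with no closure or weak-coupling assumption. The estimates that make the derivation rigorous are proved in the Supplemental Material (SM) below.

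We place $N$ ions, of one cationic and one anionic species, in a periodic cube of side $\ell$ and volume $V$. With $k_{\rm B}=1$, $\beta=1/T$, and a field $E$ along the cell axis $\hat{\ve x}$, they obey
\begin{equation}
\label{eq:lang}
m_i\dot{\ve v}_i=-\zeta_i\ve v_i+\ve F_i+z_iE\hat{\ve x}+\bm\eta_i .
\end{equation}
Here $\ve v_i=\dot{\ve r}_i$, the mass $m_i$, friction $\zeta_i$ and charge $z_i$ depend only on the species, and the components of $\bm\eta_i$ are independent white noises of strength $2T\zeta_i$. The force is $\ve F_i=-\nabla_iU$, where $U$ is a sum of even, periodic, species-dependent pair potentials.

We treat two models in three dimensions. In model B the ions are Brownian, $m_i=0$. Each pair potential is smooth away from the origin, near which it is a smooth function plus a radial core $\varphi(r)$ with
\begin{equation}
\label{eq:core}
-\varphi'(r)\ge c\,r^{-n-1},\qquad |\varphi^{(k)}(r)|\le C_k\,r^{-n-k}
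\end{equation}
for some $n>1$ and all $k\ge0$. Lennard-Jones plus Ewald-summed Coulomb interactions qualify, with $n=12$. In model I the ions are inertial, $m_i>0$, and the pair potentials are arbitrary smooth functions, with the cation-anion potential not constant along $x$. Throughout, positive constants $c,C$ may depend on the system, including $N$, but never on field or time.

It is convenient to use the relative velocities $\ve w_i=\ve v_i-z_iE\hat{\ve x}/\zeta_i$. The generator of Eq.~\ref{eq:lang} is then
\begin{equation}
\Lg_E=E\A+\Lg_0,\qquad \A=\sum_i\frac{z_i}{\zeta_i}\partial_{x_i}.
\end{equation}
In model B, $\Lg_0=T\Delta_\zeta-\Gamma(U,\cdot)$, where $\Delta_\zeta=\sum_i\zeta_i^{-1}\nabla_i^2$, $\Gamma(f,g)=\sum_i\zeta_i^{-1}\nabla_if\cdot\nabla_ig$ and $\Gamma(f)=\Gamma(f,f)$. In model I,
\begin{equation*}
\Lg_0=\sum_i\Big[\ve w_i\cdot\nabla_i-\frac{\nabla_iU+\zeta_i\ve w_i}{m_i}\cdot\partial_{\ve w_i}+\frac{T\zeta_i}{m_i^2}\partial_{\ve w_i}^2\Big].
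\end{equation*}

Following Ref.~\onlinecite{les20}, let the current $J$ and frenesy $Q$ be the averages of $\sum_iz_iv_{ix}$ and $\sum_i(z_i/\zeta_i)(m_i\dot v_{ix}-F_{ix})$ over a time $t$. The steady-state average of Eq.~\ref{eq:lang} gives
\begin{equation}
\label{eq:deficit}
\av{J}_E=V\sid E-D(E),\qquad D(E)=\av{\A U}_E ,
\end{equation}
where $\sid=V^{-1}\sum_iz_i^2/\zeta_i$ is the Nernst-Einstein conductivity. The current deficit $D$ is odd in $E$ by inversion symmetry, and the differential conductivity is $\sigma=\sid-D'/V$. Our first result, proved in the SM, is that the steady state is unique, $\sigma$ is smooth, and
\begin{equation}
\label{eq:fdr}
\sup_{E}\Big|\sigma(E)-\frac{\beta t}{2V}\av{\delta J^2+\delta J\,\delta Q}_E\Big|\le\frac{C}{t},
\end{equation}
with $\delta O=O-\av{O}_E$. The limit $t\to\infty$ at fixed $E$ is the relation of Ref.~\onlinecite{les20}, and a $1/t$ bias is known for such estimators with smooth forces at fixed driving.\cite{plechac} Equation~\ref{eq:fdr} shows that one observation time serves for all fields, however hard they press the cores together.

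To evaluate the conductivity, we note that on translation-invariant functions $\A$ generates a rigid shift of the cations along $x$, with speed $u=z_c/\zeta_c-z_a/\zeta_a>0$. Let $g_s$ denote $g$ after a shift by $s$, and define
\begin{equation}
\bar g=\frac1\ell\int_0^\ell g_s\,ds,\qquad \A^{-1}g=\frac1{u\ell}\int_0^\ell s\,g_s\,ds .
\end{equation}
When $\bar g=0$, the function $\A^{-1}g$ solves $\A f=g$ and has zero shift average. We split $U=\bar U+\tilde U$. In $\bar U$, like ions interact as before, while unlike ions see each other as lines parallel to the field. Let $\av{\cdots}_\infty$ denote the canonical average with potential $\bar U$ at temperature $T$, including Maxwellian $\ve w_i$ in model I. Our main result is that, as $E\to\infty$,
\begin{align}
\label{eq:mainB}
\text{B:}\quad \sigma(E)&=\sid+\frac{A_{\rm B}}{VE^2}+O(E^{-4}),\\
\label{eq:mainI}
\text{I:}\quad \sigma(E)&=\sid+\frac{3A_{\rm I}}{VE^4}+O(E^{-6}),
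\end{align}
with amplitudes
\begin{align}
\label{eq:ampB}
A_{\rm B}&=\sum_i\frac{1}{\zeta_i}\av{|\nabla_i\tilde U|^2}_\infty ,\\
\label{eq:ampI}
A_{\rm I}&=\sum_i\frac{\zeta_i}{m_i^2}\av{|\nabla_i\A^{-1}\tilde U|^2}_\infty .
\end{align}
These are static variances of the oscillating force, and of its impulse, that an ion receives from passing counterions. Both are strictly positive, since either could vanish only if $\tilde U\equiv0$.

The derivation uses the corrector method of averaging theory.\cite{pavliotis} The obstacle in model B is that the correctors diverge whenever two counterions are on a collision course. We overcome it with a virial summed over pairs, an analog of the interaction Morawetz functional for dispersive waves,\cite{ckstt} which shows that such configurations are left in a mean time bounded uniformly in the field.

Let $\bar\Lg$ be $\Lg_0$ with $U$ replaced by $\bar U$. The SM constructs an algebra $\Pc$ of translation-invariant functions that contains $U$ and is closed under differentiation, $\Lg_0$, shift averaging and $\A^{-1}$. It also constructs a truncated steady-state average $[\,\cdot\,]_E$ such that, for $g\in\Pc$ and $|E|\to\infty$,
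\begin{equation}
\label{eq:trunc}
\begin{gathered}
{}[g]_E=O(1),\qquad [\Lg_Eg]_E\simeq0,\\
[1]_E\simeq1,\qquad [\A U]_E\simeq D(E).
\end{gathered}
\end{equation}
Here $\simeq$ means equality up to terms smaller than every power of $1/|E|$. Finally, the SM shows that $\bar\Lg\psi_0=\bar g-\av{g}_\infty$ has a shift-invariant solution $\psi_0\in\Pc$.

Since $\Lg_0$ is affine in the forces, the shift average of $\Lg_0\psi_0$ is $\bar\Lg\psi_0$. We may therefore set $\psi_1=\A^{-1}(g-\av{g}_\infty-\Lg_0\psi_0)$ and $\Tc g=-\Lg_0\psi_1\in\Pc$, so that
\begin{equation}
\Lg_E(\psi_0+\psi_1/E)=g-\av{g}_\infty-\Tc g/E .
\end{equation}
Applying Eq.~\ref{eq:trunc} and iterating gives, for every $K$ and both signs of $E$,
\begin{equation}
\label{eq:series}
[g]_E=\sum_{k<K}\av{\Tc^kg}_\infty E^{-k}+O(|E|^{-K}).
\end{equation}
If $\bar g=0$, then $\av{g}_\infty=0$ and $\Tc g=-\Lg_0\A^{-1}g$.

We now take $g=\A U=\A\tilde U$. Because $D$ is odd, the even orders of Eq.~\ref{eq:series} vanish. In model B,
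\begin{equation}
\Tc g=-\Lg_0\tilde U=\Gamma(\tilde U)-\bar\Lg\tilde U .
\end{equation}
The last term has zero shift average, so $D=A_{\rm B}/E+O(E^{-3})$.

In model I, write $U_k=\A^{-k}\tilde U$ and $\ve w\cdot\nabla=\sum_i\ve w_i\cdot\nabla_i$. Then $\Tc g=-\ve w\cdot\nabla\tilde U$ has zero shift average, and
\begin{equation}
\Tc^2g=(\ve w\cdot\nabla)^2U_1-\sum_i\frac{\nabla_iU+\zeta_i\ve w_i}{m_i}\cdot\nabla_iU_1 .
\end{equation}
This also averages to zero, because $\nabla_i\tilde U\cdot\nabla_iU_1=\frac12\A|\nabla_iU_1|^2$. With $f=\A^{-1}\Tc^2g$, the term $\bar\Lg f$ averages to zero as well, leaving
\begin{align}
\av{\Tc^3g}_\infty&=\sum_im_i^{-1}\av{\nabla_i\tilde U\cdot\partial_{\ve w_i}f}_\infty ,\\
\partial_{\ve w_i}f&=2\nabla_i(\ve w\cdot\nabla U_2)-(\zeta_i/m_i)\nabla_iU_2 .\nonumber
\end{align}
The part odd in $\ve w$ drops out. Integration by parts along the shift gives $\av{\nabla_i\tilde U\cdot\nabla_iU_2}_\infty=-\av{|\nabla_iU_1|^2}_\infty$. Hence $D=A_{\rm I}/E^3+O(E^{-5})$.

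These series may be differentiated. The SM shows that $|D''|\le C(1+|E|)^p$ for some $p\ge0$. The remainder $R$ of the series for $D$ at order $K$ then obeys $|R'|\le C(E^{-K}/h+hE^p)$ for $0<h\le1$, by Taylor's theorem. Choosing $h=E^{-(K+p)/2}$ gives $R'=O(E^{(p-K)/2})$. As $K$ is arbitrary, Eqs.~\ref{eq:mainB} and \ref{eq:mainI} follow.

Since $D$ vanishes at both zero and infinite field, we obtain the equal-area rule
\begin{equation}
\label{eq:area}
\int_0^\infty[\sigma(E)-\sid]\,dE=0 .
\end{equation}
Any shortfall of conductivity caused by ion pairing or caging is repaid exactly at other fields. The rule is not automatic: the linearized theory of point ions in an unbounded volume\cite{onsager,demery} has $D(\infty)\neq0$. Moreover, $\sigma(0)\le\sid$ (see the SM), while $\sigma$ approaches $\sid$ from above. The conductivity thus attains a global maximum larger than $\sid$ at a finite, nonzero field. A maximum like that seen in Refs.~\onlinecite{les20,les21} occurs in every system of type B or I, and a plateau below $\sid$ can only be an intermediate regime.

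Equation~\ref{eq:series} also identifies the structure of the saturated state. Smooth translation-invariant observables converge to their averages in the ensemble $e^{-\beta\bar U}$, which is not an ideal gas. Like ions keep their full interaction, and repulsive cores sort unlike ions into separate lanes. Lanes are familiar from driven colloids,\cite{dzubiella} and the survival of the direction-averaged potential from moving vortex lattices.\cite{giamarchi}

So far $N$ has been fixed. We can remove this restriction for ions in a channel narrow enough that the Coulomb force is one dimensional.\cite{kamenev,kavokine} In this model, C, there are $N/2$ ions of each charge $s_iz$, $s_i=\pm1$, on a ring of length $\ell$. They follow Eq.~\ref{eq:lang} with $m_i>0$ and may pass one another. The pair potential is $F_0s_is_j\phi(x_{ij})$, where $x_{ij}=x_i-x_j$ and $\phi$ is even and periodic with $\phi''=1/\ell-\delta(x)$. Let $\rho=N/2\ell$ and suppose that
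\begin{equation}
\lambda=2\max_i\sqrt{\rho F_0m_i}/\zeta_i<1 ,
\end{equation}
which says that the plasma oscillation of each species is overdamped. Then, for every $N$, $T$ and $E>0$,
\begin{equation}
\label{eq:chan}
\frac VN\Big|\int_0^E[\sigma(E')-\sid]\,dE'\Big|=\frac{|D(E)|}{N}\le\frac{\Lambda}{E},
\end{equation}
where, with $m_-$ and $\zeta_-$ the smaller mass and friction,
\begin{equation}
\Lambda=F_*\Big(\sqrt{\frac{T}{m_-}}+\frac{F_*}{\zeta_-}\Big),\quad
F_*=\frac{F_0/2+2\sqrt{\rho F_0T}}{1-\lambda}.
\end{equation}

To prove this, define $h_\pm(x)=-\sum_{s_j=\pm1}\phi'(x-x_j)$ with $\phi'(0)=0$. Each function jumps by one at an ion of its own sign, takes the midpoint value there, and has slope $-\rho$ elsewhere. With $h=h_+-h_-$ and $H=h_++h_-$, the force is $F_i=F_0s_ih(x_i)$. The total change of $h^2H$ around the ring is zero, so adding its jumps and its continuous decrease gives
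\begin{equation*}
\sum_i\big[2s_ih(x_i)H(x_i)+h(x_i)^2+\tfrac14\big]=2\rho\int h^2dx .
\end{equation*}
Using $h_{s_i}=(H+s_ih)/2$, we find for $S=\sum_is_ih(x_i)h_{s_i}(x_i)$ the identity
\begin{equation}
\label{eq:S}
S=\frac14\sum_ih(x_i)^2+\frac\rho2\int h^2dx-\frac{N}{16},
\end{equation}
valid whenever the positions are distinct, hence almost surely.

Next let $\phi_\epsilon$ be an even mollification of $\phi$, so that $\phi_\epsilon''\le1/\ell$. Summing over pairs of like ions, with $w_{ij}=w_i-w_j$, we have
\begin{align}
\Lg_E&\sum_{\rm like}\big[\zeta_i\phi_\epsilon(x_{ij})+m_iw_{ij}\phi_\epsilon'(x_{ij})\big]\nonumber\\
&=\sum_{\rm like}\big[(F_i-F_j)\phi_\epsilon'(x_{ij})+m_iw_{ij}^2\phi_\epsilon''(x_{ij})\big].
\end{align}
The field is absent because like ions drift together. On the right, the first sum tends boundedly to $-F_0S$ as $\epsilon\to0$, and the second is at most $\rho\sum_im_iw_i^2$. The steady-state average of the left side is zero. With $F_{\rm rms}^2=N^{-1}\sum_i\av{F_i^2}_E$ and $\Theta=N^{-1}\sum_im_i\av{w_i^2}_E$, Eq.~\ref{eq:S} then gives
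\begin{equation}
\label{eq:frms}
F_{\rm rms}^2\le F_0^2/4+4\rho F_0\Theta .
\end{equation}
In the steady state, $m_iw_i(t)=\int_{-\infty}^te^{-\zeta_i(t-t')/m_i}(F_i+\eta_i)\,dt'$, and Minkowski's inequality yields
\begin{equation}
\label{eq:wrms}
\av{w_i^2}_E^{1/2}\le\sqrt{T/m_i}+\av{F_i^2}_E^{1/2}/\zeta_i .
\end{equation}
Thus $\sqrt\Theta\le\sqrt T+F_{\rm rms}\max_i\sqrt{m_i}/\zeta_i$. Equation~\ref{eq:frms} now implies $F_{\rm rms}\le F_0/2+2\sqrt{\rho F_0T}+\lambda F_{\rm rms}$, that is, $F_{\rm rms}\le F_*$. Finally, $\av{dU/dt}_E=0$ reads $ED=\sum_i\av{w_iF_i}_E$. The Cauchy-Schwarz inequality and Eq.~\ref{eq:wrms} give Eq.~\ref{eq:chan}.

In the channel, therefore, $\av{J}_E/VE$ saturates at $\sid$, with an error of at most $N\Lambda/VE^2$, even when $N\to\infty$ is taken first. A measured deficit also forces an overshoot of definite size. If $D(E_0)=Nd>0$ at some $E_0>0$, then $D\le Nd/2$ at $E_1=2\Lambda/d>E_0$. By the mean value theorem, $\sigma-\sid\ge Nd^2/4V\Lambda$ somewhere between $E_0$ and $E_1$. Some limit on inertia is to be expected, given the two-stream instability of weakly damped plasmas,\cite{buneman} but we do not claim that $\lambda=1$ is optimal.

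In conclusion, the dynamical fluctuations that determine the nonlinear conductivity reduce at high field to a static variance in a known ensemble. This fixes the limiting conductivity, the law of approach, and the existence of a maximum at arbitrary coupling. In three dimensions these statements are for fixed $N$. The asymptotic regime may begin far above the fields simulated for dense salts, and we have not shown that it persists when $N\to\infty$ first. Inertia combined with uncapped singular cores, as simulated in Ref.~\onlinecite{les20}, also remains open, although the Brownian limit of that model and every smoothly capped version of it are covered. Hydrodynamic interactions and explicit solvent lie outside the present analysis.

\begin{center}\textbf{Supplemental Material}\end{center}

We write $X$ for the state, $P_t$ for the transition operator and $p_E$ for the steady state.

\emph{Repulsive cores.} This part concerns model B. Let $Z=\sum_i\zeta_i$ and $r_0=\zeta_-\ell/4Z$. Using a smooth cutoff, we take each core nonnegative, nonincreasing and supported in $r\le r_0$, the rest of the pair potential being smooth. We add a constant so that $U\ge1$. The $x$ average of a core is a nonincreasing function of the transverse distance $b$. Integrating Eq.~\ref{eq:core} over $x$ shows that for small $b$ it is of order $b^{1-n}$, has slope at most $-cb^{-n}$, and has $k$th derivatives $O(b^{1-n-k})$.

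Let $\delta_\epsilon(y)=\delta_1(y/\epsilon)/\epsilon$, with $\epsilon\le r_0$. Here $\delta_1$ is a smooth even probability density, positive exactly on $(-1,1)$ and nonincreasing on $[0,1]$. Let $\chi$ be even and periodic with $\chi''=2\delta_\epsilon-2/\ell$, so that $|\chi'|\le1$. For one Cartesian coordinate $y$, set $Y(y)=\sum_k\zeta_k\chi'(y-y_k)$. If $0\le y_{ij}\le r_0$, integrating $Y'$ and keeping only the $k=j$ term of its positive part gives
\begin{align}
\label{eq:mono}
Y(y_i)-Y(y_j)&\ge\zeta_-\min(y_{ij}/\epsilon,1)-2Zy_{ij}/\ell\nonumber\\
&\ge\tfrac12\zeta_-\min(y_{ij}/\epsilon,1).
\end{align}

Let $\mathcal U$ be either $U$ or $\bar U$, and let $\mathcal F$ be one plus the sum of the magnitudes of its core pair forces. Form bounded vectors $\ve Y_i$ by applying this construction to all three coordinates, with $\epsilon$ below every nonzero coordinate difference. By Eq.~\ref{eq:mono}, $-\sum_i\ve Y_i\cdot\nabla_i\mathcal U\ge\zeta_-\mathcal F/2-C$, so $|\nabla\mathcal U|\ge c\mathcal F-C$. The core estimates give $\mathcal U=o(\mathcal F)$ and $|\Delta_\zeta\mathcal U|\le C\mathcal F^{1+1/n}$. Since $n>1$,
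\begin{equation}
\label{eq:coerc}
\mathcal U^2+|\Delta_\zeta\mathcal U|=o(\Gamma(\mathcal U))\quad\text{as }\mathcal U\to\infty .
\end{equation}
For $U$ itself, bounds of this kind are known.\cite{herzog}

Equation~\ref{eq:coerc} and $|E\A U|\le\Gamma(U)/4+CE^2$ imply
\begin{equation*}
\Lg_EU^k\le-U^{k+1}+C_k(1+|E|)^{k+1}.
\end{equation*}
Hence ions never coincide and all moments of $U$ are finite. By Jensen's inequality, $\mu(t)=P_tU^k$ obeys $\dot\mu\le-\mu^{1+1/k}+C_k(1+|E|)^{k+1}$. Therefore
\begin{equation}
\label{eq:mom}
\sup_XP_1U^k(X)\le C_k(1+|E|)^k ,
\end{equation}
and the same bound holds in any steady state.

\emph{Mixing.} We use Harris' theorem in the following form.\cite{hairer} Suppose a kernel satisfies $PW\le W/2+K$ with $W\ge1$, and that $|P(X,B)-P(X',B)|\le1-c$ for all events $B$ whenever $W(X)+W(X')\le8K$. Then it has a unique invariant law and converges geometrically in the norm $\|g\|=\sup|g|/W$, with constants depending only on $K$ and $c$. Indeed, a maximal coupling strictly contracts the distance $2+(c/2K)[W(X)+W(X')]$ between distinct points. The second hypothesis holds if $P(X,B)\ge c\,|B\cap G|^2$ for a fixed set $G$ of finite positive volume, since either $B$ or its complement contains half of $G$.

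In models I and C the forces are bounded. The dynamics is then defined by Girsanov's formula relative to free ions, so its transition laws have densities. Also $\Lg_E|\ve w|^{2k}\le-c|\ve w|^{2k}+C_k$. This bounds all velocity moments uniformly in $E$, and gives the first hypothesis for $W=1+|\ve w|^2$ at a fixed time. Take $G=\{|\ve w|\le1\}$. Free ions with bounded initial $\ve w$ reach $B\subset G$ with probability at least $c|B|$, uniformly in $E$, since the field only translates their positions. The Girsanov density of free relative to interacting paths has a bounded second moment. By Cauchy-Schwarz, interacting ions reach $B$ with probability at least $c|B|^2$.

In model B we take $W=1$. Let $y$ be a coordinate transverse to the field and $\Psi=\sum_{i<j}\zeta_i\zeta_j\chi(y_{ij})$. Then
\begin{equation}
\Lg_E\Psi=\sum_iF_{iy}Y(y_i)+T\sum_{i<j}(\zeta_i+\zeta_j)\chi''(y_{ij}),
\end{equation}
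which does not contain $E$. By Eq.~\ref{eq:mono}, the cores contribute a nonnegative amount to the first sum. The smooth forces contribute at least $-C$, independently of $\epsilon$. The second sum is at least $c/\epsilon-C$ if some $|y_{ij}|<\epsilon/2$. We fix $\epsilon<\ell/N$ so small that $\Lg_E\Psi\ge1$ outside $G=\{|y_{ij}|\ge\epsilon/2\text{ for all }i\ne j\}$. By Dynkin's formula, the mean time to reach $G$ is at most $t_1=\max\Psi-\min\Psi$, from any state and at any field. Thus $G$ is reached by time $2t_1$ with probability at least $1/2$.

The transverse configurations in which no two ions coincide form a connected open set, since coincidences have codimension two. The projection of $G$ lies in a connected, relatively compact open subset $O$ of it. Over $O$ the forces are bounded, whatever the $x_i$. Let $t_0=2t_1+1$. Free ions started in $G$ stay over $O$ and lie in $B\subset G$ at a given time in $[1,t_0]$ with probability at least $c|B|$. This holds because the transverse heat kernel killed outside $O$ is continuous and positive, and the longitudinal kernel is bounded below for any drift. Girsanov's formula up to the exit from $O$, followed by the strong Markov property, gives $P_{t_0}(X,B)\ge c|B|^2$ for all $X$.

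In all three models we conclude that
\begin{equation}
\label{eq:mix}
\|P_t\,\delta g\|\le Ce^{-ct}\|g\|\quad\text{for all }E .
\end{equation}

\emph{Confinement to lanes.} In model I, let $\Pc$ consist of the smooth translation-invariant functions that grow at most polynomially in $\ve w$, together with each derivative. Equation~\ref{eq:trunc} then holds with $[g]_E=\av{g}_E$.

In model B, let $\Pc$ consist of the smooth translation-invariant functions on $\Omega=\{\bar U<\infty\}$ that are bounded by a power of $\bar U$, together with each derivative. All pair distances, and all transverse distances of unlike pairs, exceed $c\,\bar U^{-1/(n-1)}$. Hence $U,\bar U\in\Pc$. The closure properties hold because $\bar U$ is shift invariant.

Set $\Phi=\bar U+\Phi_1/E$ with $\Phi_1=\A^{-1}\Gamma(\tilde U,\bar U)\in\Pc$. Then $\Lg_E\Phi=\bar\Lg\bar U+\Lg_0\Phi_1/E$, and with $\theta=\beta/4$,
\begin{align*}
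\frac{\Lg_Ee^{\theta\Phi}}{\theta e^{\theta\Phi}}&=\Lg_E\Phi+\tfrac14\Gamma(\Phi)\\
&\le-\tfrac12\Gamma(\bar U)+T\Delta_\zeta\bar U+\frac{\Lg_0\Phi_1}{E}+\frac{\Gamma(\Phi_1)}{2E^2}.
\end{align*}
Choose $\kappa>0$ so small that, for large $|E|$, the last two terms and $\Phi_1/E$ are at most one in magnitude on $\{\bar U\le|E|^\kappa\}$. By Eq.~\ref{eq:coerc}, $\Lg_Ee^{\theta\Phi}\le C$ on that set. From a fixed starting point in $\Omega$, optional stopping bounds the probability that $\bar U$ reaches a level $a\le|E|^\kappa$ before time $t$ by $C(1+t)e^{-\theta a}$. Taking $t$ proportional to $a$ in Eq.~\ref{eq:mix} gives
\begin{equation}
\label{eq:tail}
p_E(\bar U\ge a)\le Ce^{-ca},\qquad a\le|E|^\kappa .
\end{equation}

Let $\xi$ be a fixed smooth function of $\bar U/|E|^\kappa$, equal to one below $1/2$ and zero above $1$, and define $[g]_E=\av{\xi g}_E$. Equation~\ref{eq:tail} gives $[g]_E=O(1)$ and $[1]_E\simeq1$. The function $\xi g$ is smooth with compact support, so $\av{\Lg_E(\xi g)}_E=0$. The difference $\Lg_E(\xi g)-\xi\Lg_Eg$ is bounded by a power of $|E|$ and vanishes unless $\bar U\ge|E|^\kappa/2$. Hence $[\Lg_Eg]_E\simeq0$. If in addition $|g|\le CU^k$, then Cauchy-Schwarz with Eqs.~\ref{eq:mom} and \ref{eq:tail} gives $[g]_E\simeq\av{g}_E$. This completes Eq.~\ref{eq:trunc}. Using Eq.~\ref{eq:mom} for bounded fields, it also shows that
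\begin{equation}
\label{eq:L2}
\sup_E\av{(\A U)^2}_E<\infty .
\end{equation}

\emph{Poisson equation.} For model I we use Theorem 2.2 of Ref.~\onlinecite{lms}, due to Talay and Kopec. It states that the inverse of the equilibrium Langevin generator, for a smooth periodic potential, preserves the smooth mean-zero functions whose derivatives of all orders grow at most polynomially in the momenta. Rescaling $\ve r_i$ by $\sqrt{\zeta_i}$ makes the friction scalar, as assumed there. Averaging the solution over shifts and translations gives $\psi_0$.

In model B, Eq.~\ref{eq:coerc} gives $\bar\Lg\bar U^k\le-\bar U^k+C_k$. The diffusion generated by $\bar\Lg$ therefore stays in $\Omega$. It is elliptic and reversible with respect to $e^{-\beta\bar U}$, the set $\Omega$ is connected, and the sublevel sets of $\bar U$ are compact. Harris' theorem applies with $W=\bar U^k$. Thus
\begin{equation*}
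\psi_0=-\int_0^\infty e^{t\bar\Lg}(\bar g-\av{g}_\infty)\,dt
\end{equation*}
solves the equation, has the required symmetries, and is bounded by a power of $\bar U$. On balls of radius $c\,\bar U^{-q}$, with $q$ large, the rescaled drift has uniformly bounded derivatives. Interior Schauder estimates on these balls bound each derivative of $\psi_0$ by a power of $\bar U$, so $\psi_0\in\Pc$.

\emph{Response.} The process
\begin{equation*}
M_t=\frac\beta2\int_0^t\sum_i\frac{z_i}{\zeta_i}\eta_{ix}\,dt'=\frac{\beta t}{2}(\delta J+\delta Q)
\end{equation*}
is a Brownian motion of variance $\beta V\sid t/2$. Changing the field to $E+h$ reweights paths by $\exp(hM_t-h^2\beta V\sid t/4)$.\cite{les20} Keeping the variables $\ve w$ defined at $E$, let $P^{(h)}$ be the resulting unit-time kernel. It is entire in $h$, and Cauchy-Schwarz gives $\|P^{(h)}-P_1\|\le C|h|$ for complex $|h|\le1$.

By Eq.~\ref{eq:mix}, the operator $\mathcal Rg=\sum_{k\ge0}P_k\,\delta g$ is bounded uniformly in $E$. Stationarity gives $p_{E+h}-p_E=p_{E+h}(P^{(h)}-P_1)\mathcal R$. With $g=\A U$ we therefore have
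\begin{equation}
\label{eq:neumann}
D(E+h)=p_E\sum_{k\ge0}\big[(P^{(h)}-P_1)\mathcal R\big]^kP^{(h)}g
\end{equation}
on a disk whose radius does not depend on $E$. There $\|P^{(h)}g\|$ is bounded by a power of $1+|E|$, by Eq.~\ref{eq:mom} in model B and trivially otherwise. Hence $D$ is smooth, and Cauchy's estimate gives the polynomial bound on $D''$ used in the main text. The linear term of Eq.~\ref{eq:neumann} is
\begin{equation}
\label{eq:Dprime}
D'(E)=\sum_{k\ge0}\av{M_1\,(P_k\,\delta g)(X_1)}_E .
\end{equation}

We next show that $\av{(P_k\delta g)^2}_E\le Ce^{-ck}$. In models I and C this follows from Eq.~\ref{eq:mix} and the velocity moments. In model B, the map $f\mapsto P_k\delta f$ has norm at most $2$ on $L^1(p_E)$ and $Ce^{-ck}$ on $L^\infty(p_E)$. Riesz-Thorin interpolation and Eq.~\ref{eq:L2} give the claim.

Now split $M_s$ into unit-time increments, counted backward from $s$. By the Markov property, $\av{g(X_s)M_s}_E$ equals the first $\lfloor s\rfloor$ terms of Eq.~\ref{eq:Dprime} plus one term from the fractional increment. Cauchy-Schwarz then gives
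\begin{equation*}
|\av{g(X_s)M_s}_E-D'(E)|\le Ce^{-cs}.
\end{equation*}
For inertial ions the same argument bounds $\av{w_{ix}(t)M_t}_E$ by a constant. Since
\begin{equation*}
tQ=\int_0^tg(X_s)\,ds+\sum_i\frac{z_im_i}{\zeta_i}[w_{ix}(t)-w_{ix}(0)],
\end{equation*}
and future noise is independent of the present state, we obtain $|\av{QM_t}_E-D'(E)|\le C/t$. Finally,
\begin{equation*}
\frac{\beta t}{2}\av{\delta J^2+\delta J\,\delta Q}_E=\av{JM_t}_E=V\sid-\av{QM_t}_E ,
\end{equation*}
which proves Eq.~\ref{eq:fdr}. At $E=0$, time reversal gives $\av{JQ}_0=0$. Then $\av{QM_t}_0=\beta t\av{Q^2}_0/2\ge0$, and so $\sigma(0)\le\sid$.

\end{document}
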